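\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\O{\mathcal O}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}
\newcommand{\cond}[1]{\par\smallskip\noindent$(\mathrm{#1})$ }

\begin{document}
\title[Optimal vanishing theorems on normal surfaces]{Optimal vanishing theorems on normal surfaces in positive characteristic}
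\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $H^1(\O_X(K_X+D))=0$ for a big $\Z$-positive divisor $D$ on a normal surface $X$ in characteristic $p$ as soon as $\dim|D|$ is at least the dimension of the kernel of Frobenius on $H^1(\O_X)$.
More generally, we determine the exact maximum of $h^1(\O_X(-D))$ in terms of $\dim|D|$ and the Frobenius action on $H^1(\O_X)$, in every dimension.
For $p\ge5$ and $\dim|D|\ge1$, the vanishing theorem holds over every field, perfect or not. This is false for $p=2,3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine how far the Kawamata--Viehweg vanishing theorem can fail for a divisor $D$ on a normal surface $X$ in characteristic $p>0$, given $\dim|D|$ and the Frobenius map $F$ on $H^1(\O_X)$.

\subsection{Vanishing theorems}
Kodaira's vanishing theorem has counter-examples on normal surfaces \cite{Mum} and on smooth surfaces \cite{Ray}, and its version for $\Q$-divisors has counter-examples on smooth rational surfaces \cite{CaTa}.
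One way to recover it is to assume that $D^2$ is large compared with the numerical invariants of $X$ (\cite{S-B}, \cite{CeFa}, \cite{YeZh}).
Another, which goes back to Mumford \cite{Mum}, Ramanujam \cite{Ram} and Fujita \cite{Fuj}, is to compare $|D|$ with $H^1(\O_X)$.

Following Enokizono \cite{Eno1}, call $D$ {\em $\Z$-positive} if every non-zero effective negative definite divisor $B$ has a prime component $C$ with $(D-B)C>0$. The round-up of a nef $\R$-divisor has this property.
Enokizono \cite[Theorem~1.1]{Eno2} proved that, over an algebraically closed field, a big $\Z$-positive divisor $D$ satisfies $H^i(\O_X(K_X+D))=0$ for $i>0$ provided that
\begin{equation}\label{oldcond}
\dim|D|\ge\dim H^1(\O_X)_n,
\end{equation}
where $H^1(\O_X)_n=\bigcup_j\Ker F^j$.
To our knowledge this is the strongest result of the second kind, and it is used in this form in \cite{YeZh} and \cite{EnMo}.
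We show that only the number
$$
a(X):=\dim\Ker\bigl(F\colon H^1(\O_X)\to H^1(\O_X)\bigr)
$$
of nilpotent Jordan blocks matters, and not their sizes:

\begin{theorem}[Corollary~\ref{van}]\label{Introvan}
Let $D$ be a big $\Z$-positive divisor on a normal proper surface $X$ over an algebraically closed field of characteristic $p>0$.
If $\dim|D|\ge a(X)$, then $H^i(\O_X(K_X+D))=0$ for $i>0$.
\end{theorem}

This is a special case of an optimal bound on $h^1$.
Put $a_j:=\dim\Ker F^j/\Ker F^{j-1}$, so that $a(X)=a_1\ge a_2\ge\cdots$.
We define a partition $\lambda^{(j)}$ of each $a_j$, starting from the one-part partition $\lambda^{(1)}:=(a_1)$.
To get $\lambda^{(j+1)}$, divide each part of $\lambda^{(j)}$ into $p$ integers as evenly as possible, list the results in decreasing order, and cut off the tail so that the sum becomes $a_{j+1}$ (Definition~\ref{Phidef}). Put
$$
\Phi_X(r):=\sum_{i,j}\max\{\lambda^{(j)}_i-r,0\}.
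$$

\begin{theorem}[Theorem~\ref{bound}]\label{Introbound}
Let $X$ and $D$ be a surface and a big $\Z$-positive divisor as above. If $r:=\dim|D|\ge0$, then
$$
h^1(\O_X(K_X+D))=h^1(\O_X(-D))\le\Phi_X(r).
$$
In particular, $h^1(\O_X(-D))\le\sum_{e\ge0}\max\{a(X)-p^er,0\}$ if $r\ge1$.
\end{theorem}

For instance, let $p=2$ and $(a_1,a_2,\ldots)=(7,6,3,0,\ldots)$. The partitions are $(7)$, $(4,2)$, $(2,1)$, and the bounds for $r=0,\ldots,7$ are $16,11,7,5,3,2,1,0$, whereas \eqref{oldcond} requires $r\ge16$.
The bound on $h^1(\O_X(-D))$ also holds on normal projective varieties of higher dimension, where it strengthens \cite[Theorem~1.3]{Eno2}.
It is attained for every $p$, every Frobenius action and every $r$, even by ample divisors on smooth varieties, and there is no bound when $|D|$ is empty:

\begin{theorem}[Theorem~\ref{sharp}]\label{Introsharp}
Let $W$ be a finite dimensional vector space with a $p$-linear endomorphism over an algebraically closed field of characteristic $p>0$, and let $d\ge2$ and $h\ge0$.
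Then there are a smooth projective variety $X$ of dimension $d$ with $(H^1(\O_X),F)\cong W$ and ample divisors $D_r$, $-1\le r\le a(X)$, such that $\dim|D_r|=r$,
$$
h^1(\O_X(-D_r))=\Phi_X(r)\ \text{ for } r\ge0,\qquad h^1(\O_X(-D_{-1}))\ge h.
$$
\end{theorem}

The proof of Theorem~\ref{Introbound} uses Enokizono's connectedness theorem for big $\Z$-positive divisors.
We regard nilpotent classes as $p$-power roots of rational functions modulo rational functions. For $\Ker F$ this is equivalent to the description by exact differentials due to Tango \cite{Tang} and Mukai \cite{Muk}.
If a class $\xi$ vanishes on $D$, then $F^e\xi$ can be multiplied by every section of $p^eD$ (Proposition~\ref{multiply}).
A valuation turns this fact into a problem on sums of sets of integers, which we solve exactly.

\subsection{Imperfect base fields}
Surfaces over imperfect fields arise as generic fibers of fibrations.
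Vanishing theorems are known for special classes of them, such as surfaces of del Pezzo type in large characteristic (\cite{Das}, \cite{Bhu}).
On the other hand, Enokizono observed that \eqref{oldcond} does not imply the vanishing on a regular del Pezzo surface of Maddock \cite{Mad} in characteristic $2$ (\cite[Example~4.22]{Eno2}). Tanaka \cite{Tana} has found many more del Pezzo surfaces violating Kodaira's vanishing in characteristics $2$ and $3$.
We prove that, for divisors which move, Theorem~\ref{Introvan} can fail only in these two characteristics:

\begin{theorem}[Theorem~\ref{anyfield}]\label{Introanyfield}
Let $X$ be a normal proper surface over an arbitrary field $k=H^0(\O_X)$ of characteristic $p>0$, and $D$ a big $\Z$-positive divisor with $r:=\dim|D|\ge a(X)$.
Then $H^i(\O_X(K_X+D))=0$ for $i>0$ in each of the following cases:
\cond{i} $X$ is geometrically normal.
\cond{ii} $p\ge5$ and $r\ge1$.
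\cond{iii} $p=3$, $r\ge1$, and either $X$ is geometrically reduced or $a(X)=0$.
\cond{iv} $p=2$, $r\ge a(X)+1$ and $X$ is geometrically reduced.
\end{theorem}

None of the extra conditions in (ii), (iii) and (iv) can be removed, even for ample divisors on regular surfaces. For geometrically non-reduced surfaces with $p\le3$, no lower bound on $r$ in terms of $h^1(\O_X)$ suffices (Examples~\ref{exreduced}--\ref{exthree}).
Over imperfect fields we treat only the vanishing, and we do not determine the maximum of $h^1$.

\subsection{Adjoint linear systems}
As a sample application, we replace $\dim H^1(\O_X)_n$ by $a(X)$ in the smooth case of the Fujita-type result \cite[Corollary~1.6]{Eno2}:

\begin{corollary}[Corollary~\ref{Fujita}]
Let $H$ be an ample divisor on a smooth projective surface $X$ over an algebraically closed field of positive characteristic.
If $m\ge3$ and $\dim|mH|\ge a(X)+3$, then $|K_X+mH|$ has no base points.
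If $m\ge4$ and $\dim|mH|\ge a(X)+6$, then it is very ample.
\end{corollary}

\subsection{Structure of the paper}
Section~2 lists our conventions, and Section~3 contains the combinatorics.
Theorems~\ref{Introvan} and \ref{Introbound} are proved in Section~4.
In Section~5, we prove Theorem~\ref{Introsharp} by a Godeaux--Serre construction over a projective base.
Section~6 treats imperfect fields, and Section~7 treats adjoint linear systems.

\section{Notations and terminology}

\begin{itemize}
\item
The base field $k$ has characteristic $p>0$. It is algebraically closed, except for surfaces in Subsection~4.1 and in Section~6.

\item
$X$ is a normal proper variety with $H^0(\O_X)=k$ and function field $K$. Divisors are Weil divisors. We regard $H^0(\O_X(D))$ as a subspace of $K$ and put $\dim|D|:=h^0(\O_X(D))-1$.

\item
On a normal surface, intersection numbers are those of Mumford. By Serre duality, $H^i(\O_X(K_X+D))$ is dual to $H^{2-i}(\O_X(-D))$. So for a big divisor $D$, only the case $i=1$ of the vanishing needs a proof.

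\item
If $\dim X\ge3$, we assume that $X$ is projective, fix an embedding, and write $S$ for the normal surface cut out by $\dim X-2$ general hyperplanes. If $\dim X=2$, we put $S:=X$.

\item
For an effective divisor $D$, we put $\alpha(X,D):=\Ker(H^1(\O_X)\to H^1(\O_D))$. This is the image of $H^1(\O_X(-D))$, and it is stable under the absolute Frobenius $F$.

\item
For a real number $x$, we put $x_+:=\max\{x,0\}$.
For $A,B\subset\Z$, we put $A+B:=\{x+y\mid x\in A,\ y\in B\}$, $n\cdot A:=\{nx\mid x\in A\}$ and $A^{[n]}:=A+\cdots+A$ ($n$ terms).
\end{itemize}

\section{Partitions and sums of sets}

\subsection{The function $\Phi$}
A {\em partition} $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is a sequence of non-negative integers with finite sum $|\lambda|$. For an integer $t\ge0$, we put $h_\lambda(t):=\sum_i(\lambda_i-t)_+$.

\begin{definition}\label{Phidef}
(1) The partition $\lambda/p$ is obtained by replacing each part $l$ of $\lambda$ by the $p$ parts $\lfloor(l+\rho)/p\rfloor$, $0\le\rho<p$, whose sum is $l$.

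\smallskip\noindent
(2) For $0\le a\le|\lambda|$, we write $\lambda[a]$ for the partition whose $i$-th partial sum is $\min\{a,\lambda_1+\cdots+\lambda_i\}$. Note that $\lambda[a]_i\le\lambda_i$.

\smallskip\noindent
(3) Given a partition $(a_1\ge a_2\ge\cdots)$, we put
$$
\lambda^{(1)}:=(a_1),\qquad\lambda^{(j+1)}:=(\lambda^{(j)}/p)[a_{j+1}],\qquad\Phi(r):=\sum_{j\ge1}h_{\lambda^{(j)}}(r).
$$
We write $\Phi_X$ for $\Phi$ when $a_j=\dim\Ker F^j/\Ker F^{j-1}$ on $H^1(\O_X)$.
\end{definition}

\begin{lemma}\label{partition}
$(1)$ $h_{\lambda/p}(t)=h_\lambda(pt)$.
\cond{2} If $h_\mu\le h_\lambda$ and $|\mu|\le a\le|\lambda|$, then $h_\mu\le h_{\lambda[a]}$.
\cond{3} $h_{\lambda^{(j)}}(r)\le(a_1-p^{j-1}r)_+$. In particular, $\Phi(r)=0$ if and only if $r\ge a_1$.
\end{lemma}

\begin{proof}
The claim (1) follows from $\sum_\rho\lfloor(l-pt+\rho)/p\rfloor_+=(l-pt)_+$.
Put $\Lambda_i:=\lambda_1+\cdots+\lambda_i$. Then $h_\lambda(t)=\max_{i\ge0}(\Lambda_i-it)$ and $\Lambda_i=\min_{t\ge0}(h_\lambda(t)+it)$, the minimum being attained at $t=\lambda_{i+1}$.
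Hence $h_\mu\le h_\lambda$ if and only if each partial sum of $\mu$ is at most the corresponding one of $\lambda$. This gives (2).
By (1) we have $h_{\lambda^{(j+1)}}(t)\le h_{\lambda^{(j)}}(pt)$, which gives (3).
\end{proof}

\subsection{Sums of sets of integers}
All sets in this subsection are finite subsets of $\Z$.

\begin{definition}
For a set $B$ and $0\le\rho<p$, put $B_\rho:=\{x\mid px+\rho\in B\}$.
We define $w_0(B):=|B|$ and $w_s(\emptyset):=0$. For $s\ge1$ and $B\neq\emptyset$, we define
$$
w_s(B):=p(M-1)+c,
$$
where $M:=\max_\rho w_{s-1}(B_\rho)$ and $c$ is the number of $\rho$ attaining this maximum.
Since $1\le c\le p$, the positive integer $w_s(B)$ determines $M$ and $c$.
\end{definition}

\begin{lemma}\label{sumset}
If $B\ne\emptyset$ and $C$ meets every residue class modulo $p^s$, then $|B+C|\ge w_s(B)+|C|-1$.
\end{lemma}

\begin{proof}
We prove a stronger statement by induction on $s$: one can choose an element $b_s(B)$ of each non-empty set $B$ so that
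\begin{equation}\label{family}
\Bigl|\bigcup_i(B^i+C^i)\Bigr|\ge w-1+\Bigl|\bigcup_i(b_s(B^i)+C^i)\Bigr|
\end{equation}
for every non-empty finite family $(B^i,C^i)$ in which $w_s(B^i)=w\ge1$ for all $i$ and each $C^i$ meets every class modulo $p^s$.

For $s=0$, put $b_0(B):=\max B$. Let $b_0(B^i)+y$, with $y\in C^i$, be the least element of the union on the right. The other $w-1$ elements of $B^i+y$ are smaller, so \eqref{family} holds.

For $s\ge1$, write $w=p(M-1)+c$ with $1\le c\le p$. If $w_s(B)=w$, the set
$$
B^*:=\{p\,b_{s-1}(B_\rho)+\rho\mid w_{s-1}(B_\rho)=M\}\subset B
$$
has $c$ elements. Put $b_s(B):=\max B^*$.
Fix $0\le\tau<p$ and apply the inductive hypothesis to the pairs
$$
\bigl(B^i_\rho,\ \{y\mid py+\tau-\rho\in C^i\}\bigr),
$$
indexed by all $(i,\rho)$ with $w_{s-1}(B^i_\rho)=M$.
It shows that, in the class of $\tau$ modulo $p$, the set $\bigcup_i(B^i+C^i)$ has at least $M-1$ more elements than $\bigcup_i((B^i)^*+C^i)$.
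Summing over $\tau$ and applying the case $s=0$ to the pairs $((B^i)^*,C^i)$, we obtain \eqref{family}.
\end{proof}

\begin{proposition}\label{combin}
Let $a_j$ and $\lambda^{(j)}$ be as in Definition~\ref{Phidef}~$(3)$, and let $e,r\ge0$. Assume that $|A|=r+1$ and
$$
\bigl|B+p^{j-1}\cdot A^{[p^{e+1-j}]}\bigr|\le a_j\qquad(1\le j\le e+1).
$$
Then $|B|\le h_{\lambda^{(e+1)}}(r)$.
\end{proposition}

\begin{proof}
If $r=0$, this is the assumption for $j=e+1$. Let $r\ge1$.
After a translation, $A=g\cdot A'$ with $g>0$, $0\in A'$ and $\gcd A'=1$.

Fix $j$ and put $s:=e+1-j$ and $g_j:=gp^{j-1}$.
The set $C:=A'^{[p^s]}$ has at least $p^sr+1$ elements. It meets every class modulo $p^s$, since it contains $0,x,2x,\ldots,p^sx$ for some $x$ prime to $p$.
For $0\le\gamma<g_j$, put $B(j,\gamma):=\{x\mid g_jx+\gamma\in B\}$.
Let $\mu^{(j)}$ be the partition having one part $w_s(B(j,\gamma))+p^sr$ for each $\gamma$ with $B(j,\gamma)\ne\emptyset$.
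By Lemma~\ref{sumset},
$$
|\mu^{(j)}|\le\sum_\gamma|B(j,\gamma)+C|=|B+g_j\cdot C|\le a_j.
$$

Suppose $j\le e$, and note that $B(j+1,\gamma+g_j\rho)=B(j,\gamma)_\rho$.
Write $w_s(B(j,\gamma))=p(M-1)+c$ as before and put $M':=M+p^{s-1}r$.
The part of $\mu^{(j)}$ attached to $\gamma$ is $p(M'-1)+c$. In $\mu^{(j)}/p$ it becomes $c$ parts $M'$ and $p-c$ parts $M'-1$.
Among the parts of $\mu^{(j+1)}$ attached to the numbers $\gamma+g_j\rho$, exactly $c$ are equal to $M'$ and the others are smaller.
Hence $h_{\mu^{(j+1)}}\le h_{\mu^{(j)}/p}$.

Now $h_{\mu^{(1)}}\le h_{\lambda^{(1)}}$ because $|\mu^{(1)}|\le a_1$. By Lemma~\ref{partition}~(1), (2) and induction, $h_{\mu^{(j)}}\le h_{\lambda^{(j)}}$ for all $j\le e+1$.
The parts of $\mu^{(e+1)}$ are the numbers $|B(e+1,\gamma)|+r$, so $|B|=h_{\mu^{(e+1)}}(r)\le h_{\lambda^{(e+1)}}(r)$.
\end{proof}

\section{The bound on $H^1$}

\subsection{Positive parts}
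In this subsection, $k$ may be arbitrary when $\dim X=2$.
We use the following results of Enokizono.

\begin{proposition}\label{known}
$(1)$ {\rm(\cite[Corollary~3.18]{Eno1})} On a normal proper surface, the round-up of a nef $\R$-divisor is $\Z$-positive.
\cond{2} {\rm(\cite[Corollary~3.17, Propositions~3.11 and 3.20]{Eno2})} If $E$ is an effective divisor on $X$ such that $E|_S$ is big and $\Z$-positive, then $H^0(\O_E)$ is a purely inseparable field extension of $k$.
\end{proposition}

\begin{lemma}\label{positive}
Let $D$ be an effective divisor on $X$ with $D|_S$ big.
Then there is a $\Q$-divisor $0<P\le D$, with $P|_S$ nef and big, such that:
\cond{1} $\divi(u)+lP\ge0$ for every $l\ge1$ and every non-zero $u\in H^0(\O_X(lD))$.
\cond{2} $H^0(\O_{\lceil tP\rceil})$ is a purely inseparable field extension of $k$ for every $t>0$.
\end{lemma}

\begin{proof}
If $X$ is a surface, take the Zariski decomposition $D=P+N$. Every effective $\Q$-divisor numerically equivalent to $D$ is at least $N$ (\cite[Theorem~3.1 and Lemma~3.6]{Eno1}). This gives $P\ge0$ and (1).

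In higher dimension, the components of $D$ restrict to distinct prime divisors on $S$, and their intersection matrix does not depend on the general surface $S$ (\cite[Theorem~A.1]{Eno2}).
This matrix determines the Zariski decomposition of $D|_S$. So the positive part is $P|_S$ for a $\Q$-divisor $0<P\le D$ independent of $S$, and (1) follows by taking $S$ general with respect to $\divi(u)$.

In both cases, (2) follows from Proposition~\ref{known}.
\end{proof}

The next lemma is proved by Mumford's argument \cite[p.~99]{Mum}.

\begin{lemma}\label{nilpotent}
If $D$ is effective and $D|_S$ is big, then $F$ is nilpotent on $\alpha(X,D)$.
\end{lemma}

\begin{proof}
For algebraically closed $k$, this is \cite[Propositions~4.11 and 4.14]{Eno2}.
For a surface over any field, we may assume that $k$ is separably closed.
If $F$ is not nilpotent on $\alpha(X,D)$, it has a non-zero fixed vector there by Lang's theorem. This vector defines a connected \'etale $\Z/p\Z$-covering $\pi\colon X'\to X$.
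The covering is trivial over $D$, since $F-1$ is surjective on the finite $k$-algebra $H^0(\O_D)$.
Thus $\pi^*P$ is a sum of $p$ disjoint $\Q$-divisors of self-intersection $P^2>0$, contrary to the Hodge index theorem.
\end{proof}

\subsection{Multiplication of nilpotent classes}
From now on $k$ is algebraically closed.
Put $W_j:=\Ker F^j\subset H^1(\O_X)$ and $W_\infty:=\bigcup_jW_j$.
For $q=p^j$, we have $H^0(\O_X^{1/q})=k$, and $\O_X^{1/q}\cap K=\O_X$ by normality. Hence the connecting homomorphism gives an identification
$$
W_j=H^0(\O_X^{1/q}/\O_X)\subset K^{1/q}/K.
$$
In this way $W_\infty$ becomes a $k$-subspace of the $K$-vector space $K^{1/p^\infty}/K$, and $F$ becomes the $p$-th power map. In particular, $F(u\xi)=u^pF\xi$ for $u\in K$.

\begin{proposition}\label{multiply}
Let $D$ be an effective divisor with $D|_S$ big.
Then $uF^s\xi\in W_\infty$ for every $\xi\in\alpha(X,D)$, $s\ge0$ and $u\in H^0(\O_X(p^sD))$.
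\end{proposition}

\begin{proof}
Represent $\xi$ by a cocycle $(g_{ij})$ with values in $\O_X(-D)$ on an affine open covering $\{X_i\}$.
By Lemma~\ref{nilpotent}, there are a power $q$ of $p$ and $f_i\in\O_X(X_i)$ with $g_{ij}^q=f_i-f_j$. Then $\xi$ is the class of $f_i^{1/q}$.

Take $P$ as in Lemma~\ref{positive}. Since $\lceil qP\rceil\le qD$, the $f_i$ glue to a section of $\O_{\lceil qP\rceil}$, which is a constant by Lemma~\ref{positive}~(2).
After subtracting it, we have $f_i\in\O_X(-\lceil qP\rceil)$.
By Lemma~\ref{positive}~(1), the function $u^qf_i^{p^s}$ is then regular on $X_i$.
Its $q$-th root represents $uF^s\xi$. Hence $uF^s\xi$ is a global section of $\O_X^{1/q}/\O_X$.
\end{proof}

\begin{remark}
The case $s=0$ already gives Theorem~\ref{Introvan}. If $\alpha(X,D)\ne0$, it contains a class $\xi\ne0$ with $F\xi=0$, and $u\mapsto u\xi$ embeds $H^0(\O_X(D))$ into $W_1$.
\end{remark}

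\subsection{Proof of the bound}

\begin{theorem}\label{bound}
Let $X$ be a normal proper surface, or a normal projective variety of dimension at least $3$, over an algebraically closed field of characteristic $p>0$.
Let $D$ be an effective divisor with $D|_S$ big, and put $r:=\dim|D|$. Then
$$
\dim\alpha(X,D)\le\Phi_X(r).
$$
If moreover $D|_S$ is $\Z$-positive, then $h^1(\O_X(-D))\le\Phi_X(r)$.
\end{theorem}

\begin{proof}
If $D|_S$ is $\Z$-positive, then $H^0(\O_D)=k$ and so $H^1(\O_X(-D))\cong\alpha(X,D)$. Thus it is enough to prove the first claim. Put $U:=H^0(\O_X(D))$ and
$$
V_j:=\alpha(X,D)\cap W_j,\qquad Q_j:=F^{j-1}V_j,\qquad N_j:=F^{j-1}W_j.
$$
Both $Q_j$ and $N_j$ are $k$-subspaces of $K^{1/p}/K$. We have $\dim N_j=a_j$, and $\dim\alpha(X,D)=\sum_j\dim Q_j$ by Lemma~\ref{nilpotent}.

Fix $e\ge0$ and $1\le j\le e+1$, and put $s:=e+1-j$.
Let $\xi\in V_{e+1}$ and let $u$ be a product of $p^s$ elements of $U$.
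By Proposition~\ref{multiply}, $uF^s\xi$ lies in $W_\infty$. It is killed by $F^j$, so it lies in $W_j$. Applying $F^{j-1}$, we get
\begin{equation}\label{inclusion}
u^{p^{j-1}}Q_{e+1}\subset N_j.
\end{equation}

We now count dimensions by values of a valuation, as in \cite{Oko}.
The field $k((z))$ has infinite transcendence degree over $k$.
Sending local coordinates at a smooth point of $X$ to algebraically independent elements of $zk[[z]]$, we embed $K$ into $k((z))$ over $k$.
Since $[k((z)):K]=\infty$, there is also a $K$-linear embedding of the finite dimensional $K$-vector space $K^{1/p}/K$ into $k((z))$.
Let $v$ be the order in $z$. On the non-zero elements of a $k$-subspace of finite dimension $n$, it takes exactly $n$ values.

Put $A:=v(U\setminus\{0\})$ and $B:=v(Q_{e+1}\setminus\{0\})$.
By \eqref{inclusion}, the set $B+p^{j-1}\cdot A^{[p^{e+1-j}]}$ is contained in $v(N_j\setminus\{0\})$, which has $a_j$ elements.
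Proposition~\ref{combin} gives $\dim Q_{e+1}=|B|\le h_{\lambda^{(e+1)}}(r)$. Summing over $e$ completes the proof.
\end{proof}

Together with Lemma~\ref{partition}~(3), this gives the following.

\begin{corollary}\label{van}
Let $X$ be as in Theorem~\ref{bound}, let $D$ be a divisor with $D|_S$ big and $\Z$-positive, and put $r:=\dim|D|$.
If $r\ge a(X)$, then $H^1(\O_X(-D))=0$.
If $r\ge1$, then $h^1(\O_X(-D))\le\sum_{e\ge0}(a(X)-p^er)_+$.
\end{corollary}

\section{Optimality of the bound}

\subsection{A relative Godeaux--Serre construction}
We carry out the construction of Serre \cite{Ser} and Raynaud \cite{Ray2} for a group scheme over a projective base. See \cite[Section~3]{Kot} for an account over a local base.

Let $T$ be a smooth projective variety of dimension $d\ge2$ and put $B:=\PP^\rho\times T$, where $\rho\ge0$.
Let $\cE$ be a locally free sheaf on $B$ with a $p$-linear map $\varphi\colon\cE\to\cE$. Put
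$$
\cA:=\Sym\cE/(x^p-\varphi(x)\mid x\in\cE),\qquad G:=\Spec_B\cA.
$$
The comultiplication $\Delta(x)=x\otimes1+1\otimes x$ for $x\in\cE$ makes $G$ a finite locally free group scheme over $B$.
The monomials in a local basis of $\cE$ with all exponents less than $p$ form a local basis of $\cA$. Expanding $\Delta$ in this basis, we see that
\begin{equation}\label{primitive}
\cE=\{x\in\cA\mid\Delta(x)=x\otimes1+1\otimes x\}.
\end{equation}
We denote sheaves on $B$ and their pull-backs by the same letters.

\begin{proposition}\label{GS}
Let $\Sigma$ be a finite set of line bundles on $B$ containing $\O_B$.
Then there are a smooth projective variety $X$ of dimension $d$, a morphism $X\to B$ such that $X\to T$ is finite, and a $G$-torsor $Y\to X$ with the following properties for each $M\in\Sigma$:
\cond{1} $H^0(B,M)=H^0(X,M)=H^0(Y,M)$ and $H^1(B,M)=H^1(Y,M)$.
\cond{2} If $H^1(B,M)=0$, then $H^1(X,M)\cong H^0(B,\cE\otimes M)$. For $M=\O_B$, this isomorphism carries $F$ to $\varphi$.
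\end{proposition}

\begin{proof}
Let $\PP\to B$ be the bundle of lines in $\cA^{\oplus N}$, where $G$ acts on $\cA$ by translation.
Let $\PP^\circ$ be the $G$-stable open set of lines $[x_1,\ldots,x_N]$ such that the $x_i$ span the fiber of $\cA$. For large $N$, its complement has codimension greater than $d$.
A scheme-valued point of $G$ fixing such a line acts on $\cA$ by a scalar. It also fixes $1\in\cA$, so it is the identity. Thus $G$ acts freely on $\PP^\circ$.

The quotient $Z:=\PP/G$ is the relative Proj of the algebra of invariants, so it is projective. The map $\PP\to Z$ is finite, and $\PP^\circ$ is a $G$-torsor over an open set $Z^\circ$ (\cite[Expos\'e~V, Th\'eor\`eme~4.1]{SGA3}). By faithfully flat descent of regularity, $Z^\circ$ is smooth.

Cut $Z$ successively by $\dim Z-d$ general hypersurfaces, each of sufficiently large degree. Let $X$ be the result and $Y\subset\PP$ its preimage.
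Then $X$ lies in $Z^\circ$ and is smooth by Bertini's theorem.
It is finite over $T$. Indeed, containing a given subvariety of positive dimension imposes more than $d$ conditions on hypersurfaces of degree at least $d$. So at each step the hypersurface contains no positive dimensional component of any fiber over $T$.

Each of the successive complete intersections in $\PP$ is Cohen--Macaulay, and those preceding $Y$ have dimension at least $3$. On these, $H^i$ of a sufficiently negative twist of a vector bundle vanishes for $i\le2$ (\cite[III, Theorem~7.6]{Har}). Hence the degrees can be chosen so that
\begin{equation}\label{Lefschetz}
H^i(Y,M\otimes\cA^{\otimes j})=H^i(\PP,M\otimes\cA^{\otimes j})=H^i(B,M\otimes\cA^{\otimes j})
\end{equation}
for $i\le1$, $0\le j\le2$ and $M\in\Sigma$. This proves (1), and shows that $X$ is connected.

Descent along the torsor gives an exact sequence of sheaves on $X$
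$$
0\to\O_X\to\O_Y\xrightarrow{d^0}\O_Y\otimes\cA\xrightarrow{d^1}\O_Y\otimes\cA^{\otimes2}.
$$
If $H^1(B,M)=0$, then (1) gives $H^1(X,M)\cong H^0(\Ker d^1\otimes M)$.
On sections coming from $B$, the map $d^1$ is $x\mapsto x\otimes1-\Delta(x)+1\otimes x$. So the last space is $H^0(B,\cE\otimes M)$ by \eqref{Lefschetz} and \eqref{primitive}.
Finally, $d^0$ and $d^1$ are alternating sums of ring homomorphisms. They therefore commute with the $p$-th power map, which is $\varphi$ on $\cE\subset\cA$.
\end{proof}

\subsection{Varieties attaining the bound}

\begin{lemma}\label{Fermat}
For $d\ge2$ and $q\ge1$, there are a smooth projective variety $T$ of dimension $d$ and ample line bundles $\Theta$, $\Theta'$ on $T$ such that
$$
h^0(\Theta^j)=1\quad(0\le j\le q),\qquad h^0(\Theta')=h^0(\Theta'\otimes\Theta^{-1})=0,
$$
and $H^1(\Theta^i\otimes\Theta'^j)=0$ for all $i,j\in\Z$.
\end{lemma}

\begin{proof}
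Take a prime $\ell\ne p$ with $\ell>(d+1)q+1$.
The group $\mu_\ell$ acts freely on the Fermat hypersurface $\sum_{i=0}^{d+1}x_i^\ell=0$ in $\PP^{d+1}$ by $x_i\mapsto\zeta^ix_i$. Let $T$ be the quotient.
Let $\Theta$ be the descent of $\O(1)$ for which $x_0$ is invariant. The only invariant monomial of degree $j\le q$ is $x_0^j$.
Since $\ell>d+2$, another linearization of $\O(1)$ has no invariant sections, and we let $\Theta'$ be its descent. Then $\Theta'\otimes\Theta^{-1}$ is a non-trivial torsion bundle.
The last claim holds because all $H^1(\O(j))$ vanish on the hypersurface and $\ell\ne p$.
\end{proof}

\begin{theorem}\label{sharp}
For any $W$, $d$ and $h$ as in Theorem~\ref{Introsharp}, there exist $X$ and $D_r$ with the properties stated there.
\end{theorem}

\begin{proof}
Up to isomorphism, $W$ is determined by the dimension $\sigma$ of its semi-simple part and by the numbers $a_j=\dim\Ker F^j/\Ker F^{j-1}$. Choose $m\ge1$ with $a_{m+1}=0$.

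For a partition $\lambda$, put $\cG(\lambda):=\bigoplus_{\lambda_i>0}\O_{\PP^1}(\lambda_i-1)$. Then $h^0(\cG(\lambda)(-r))=h_\lambda(r)$ for $r\ge0$.
The formula
$$
F_*\O_{\PP^1}(l-1)\cong\bigoplus_{i=0}^{p-1}\O_{\PP^1}\bigl(\lfloor(l+i)/p\rfloor-1\bigr)
$$
gives inclusions $\cG(\lambda^{(j+1)})\subset\cG(\lambda^{(j)}/p)\subset F_*\cG(\lambda^{(j)})$.
In other words, we have injective $p$-linear maps $\iota_j\colon\cG(\lambda^{(j+1)})\to\cG(\lambda^{(j)})$.

Take $T$, $\Theta$, $\Theta'$ as in Lemma~\ref{Fermat} with $q=p^m$. On $B=\PP^1\times T$, put $L_r:=\O(r)\boxtimes\Theta$ for $r\ge0$, $L_{-1}:=\O\boxtimes\Theta'$, and
$$
\cE_j:=\cG(\lambda^{(j)})\boxtimes\Theta^{p^{m-j}},\qquad\cE:=\O_B^{\oplus\sigma}\oplus L_{-1}^{\oplus h}\oplus\bigoplus_{j=1}^m\cE_j.
$$
Define $\varphi$ to be the $p$-th power on each copy of $\O_B$, zero on $L_{-1}^{\oplus h}\oplus\cE_1$, and $x\otimes\theta\mapsto\iota_j(x)\otimes\theta^p$ from $\cE_{j+1}$ to $\cE_j$.
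We have $h^0(\cE_j)=a_j$, and the maps $H^0(\cE_{j+1})\to H^0(\cE_j)$ are injective. Hence $(H^0(\cE),\varphi)\cong W$.
By the K\"unneth formula, $H^1(\O_B)=H^1(L_r^{-1})=0$ and $h^0(L_r)=r+1$ for $r\ge-1$, and
$$
h^0(\cE\otimes L_r^{-1})=\sum_jh_{\lambda^{(j)}}(r)\quad(r\ge0),\qquad h^0(\cE\otimes L_{-1}^{-1})\ge h.
$$
Apply Proposition~\ref{GS} with $\Sigma=\{\O_B\}\cup\{L_r^{\pm1}\mid-1\le r\le a_1\}$.
The pull-back of $L_r$ to $X$ is ample since $X\to T$ is finite, and we take $D_r$ in its class.
\end{proof}

\section{Vanishing theorem over imperfect fields}

In this section, the field $k$ is arbitrary. The new difficulty is that the inseparable covering defined by a cohomology class can have a much larger field of constants.

\subsection{Constants in an inseparable extension}
We consider the following data:
\begin{itemize}
\item a field $K\supset k$ in which $k$ is algebraically closed;
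\item $K'=K(\phi)$ with $\phi\notin K$ and $\phi^p\in K$, and the $K$-derivation $\delta:=\partial/\partial\phi$;
\item a finite extension $k'$ of $k$ contained in $K'$;
\item a $k$-subspace $U\subset K$ of finite dimension $r+1\ge1$ with $k'U\cap K=U$.
\end{itemize}
Here $k'U$ is the $k'$-span of $U$. Note that $\Ker\delta=K$, $\delta^p=0$ and $k'\cap K=k$. Put
$$
Z:=\{x\in k'U\mid\delta^{p-1}x=0\},\qquad\beta:=\dim_kZ/(Z\cap\delta k').
$$

\begin{proposition}\label{constants}
Assume that $\beta\le r$. Then the following hold:
\cond{1} There is $t\in k'$ with $0\ne\delta t\in U$.
\cond{2} If $K/k$ is separable, then $\beta=(p-1)r$.
\cond{3} If $r\ge1$, then $p\le3$. If moreover $\beta=0$, then $p=2$.
\end{proposition}

\begin{proof}
The claim (1) holds since $U\subset Z$ and $\dim U>\beta$.

For (2), note that $k'\subset k^{1/p}$ is linearly disjoint from $K$. Hence $[k':k]\le p$ and $k'=k(t)$. Thus $Z=\bigoplus_{j=0}^{p-2}t^jU$, and $\delta k'$ is a subspace of $Z$ of dimension $p-1$.

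For (3), let $r\ge1$ and suppose that either $p\ge5$, or $p=3$ and $\beta=0$. We derive a contradiction in three steps.

\smallskip\noindent
{\em Step 1: Reductions.}
Put $U_1:=U$ if $p\ge5$, and let $U_1$ be a $2$-dimensional subspace of $U$ if $p=3$.
Let $k''$ be maximal among the fields $k\subset k''\subset k'$ with $\delta k''\subset k''U_1$.
If $x\in k'$ and $\delta x\in k''U_1$, then $k''[x]$ is again such a field, so $x\in k''$. Thus $k''U_1\cap\delta k'=\delta k''$.
Consequently, replacing $(k',U)$ by $(k'',k''U_1\cap K)$ does not increase $\beta$. It does not change $U$ if $p\ge5$. So we may assume that
$$
\delta k'\subset k'U,\qquad\beta=\dim_kZ/\delta k'\le r,\qquad r\ge1,
$$
and, if $p=3$, that $\beta=0$ and $\dim_{k'}k'U=2$.
Take $t$ as in (1). Replacing $\phi$ by $t$ and $U$ by $(\delta t)^{-1}U$, we may also assume that $\phi\in k'$ and $1\in U$.

\smallskip\noindent
{\em Step 2: We have $\dim_{k'}k'U=2$ for $p\ge5$ as well.}
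The set $E:=\{x\in k'\mid\delta x\in k'\}$ is a field containing $k(\phi)$. Put $n:=[E:k]$ and consider the $E$-vector space $Q:=(EU+k')/k'$. It is non-zero since $U\cap k'=k$.

The derivation $\delta$ maps $EU+k'$ into $Z$. The kernel of the induced map to $Z/\delta k'$ is $(EU+k')\cap(K+k')$, which equals $U+k'$ because $k'U\cap K=U$. Therefore
$$
\dim_kQ\le\beta+r\le2r.
$$
Next put $V:=Z\cap k'$. The space $V\cap\delta k'=\delta E$ has dimension $n-1$, so $\dim_kV\le r+n-1$.
The kernel of the natural map $\bigoplus_{j=0}^{p-2}\phi^jU\to Q$ lies in $V$. Hence
$$
4(r+1)\le(p-1)(r+1)\le\dim_kQ+\dim_kV\le3r+n-1.
$$
It follows that $n>r$. So $\dim_kQ<2n$, that is, $\dim_EQ=1$. This proves the claim.

\smallskip\noindent
{\em Step 3: Riemann--Roch on $\PP^1$.}
Write $k'U=k'\oplus k'u$ with $u\in U$. The element $u$ is transcendental over $k$.
On the line $\PP^1_k$ with coordinate $u$, consider the trivial bundle $\cF:=k'\otimes_k\O$. Its generic fiber is $k'(u)\subset K'$, and $H^0(\cF(1))=k'U$.
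Since $\delta u=0$ and $\delta k'\subset k'U$, the derivation $\delta$ is an $\O$-linear map $\cF\to\cF(1)$.
Put $\cF_j:=\Ker\delta^j\subset\cF$ and $\nu:=[k':k]/p$.

Since $\phi\in k'$, the quotients $\cF_j/\cF_{j-1}$ for $1\le j\le p$ are vector bundles of rank $\nu$. Let $d_j$ be their degrees.
The map $\delta$ embeds $\cF_{j+1}/\cF_j$ into $(\cF_j/\cF_{j-1})(1)$, so $d_{j+1}\le d_j+\nu$.
As $\sum_jd_j=0$, we get $\deg\cF_{p-1}=-d_p\ge-(p-1)\nu/2$. Hence
$$
\dim_kZ=h^0(\cF_{p-1}(1))\ge\deg\cF_{p-1}+2(p-1)\nu\ge\tfrac32(p-1)\nu,
$$
and
$$
\beta=\dim_kZ-(p\nu-1)\ge\tfrac12(p-3)\nu+1.
$$
For $p=3$ this contradicts $\beta=0$. For $p\ge5$ it gives $\beta\ge\nu+1$. But
$$
r+1=h^0(\cF_1(1))\le h^0(\cF_1)+\nu=1+\nu,
$$
which contradicts $\beta\le r$.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{lemma}\label{root}
Let $D$ be an effective big $\Z$-positive divisor on a normal proper surface $X$, and take $P$ as in Lemma~\ref{positive}.
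If $H^1(\O_X(-D))\ne0$, then there are an open covering $\{X_i\}$ and elements $\phi_i\in K^{1/p}\setminus K$ such that $\phi_i-\phi_j\in K$ and $\divi(\phi_i^p)\ge pP$ on $X_i$.
\end{lemma}

\begin{proof}
Put $D_e:=\lceil p^eP\rceil$.
Since $H^0(\O_D)$ is a field, it injects into $H^0(\O_{D_0})$. Hence $H^1(\O_X(-D))$ injects into $H^1(\O_X(-D_0))$. Let $\eta_0\ne0$ be in the image.
The $p$-th power maps $\O_X(-D_e)\to\O_X(-D_{e+1})$ send $\eta_0$ to classes $\eta_e\in H^1(\O_X(-D_e))$.

We claim that $\eta_e=0$ for large $e$.
By Lemma~\ref{nilpotent}, some $\eta_e$ maps to zero in $H^1(\O_X)$, so it is the boundary of some $y\in H^0(\O_{D_e})$.
By Lemma~\ref{positive}~(2), $y^{p^l}\in k$ for some $l$.
The $p^l$-th powers of local lifts of $y$ define $y'\in H^0(\O_{D_{e+l}})$ with boundary $\eta_{e+l}$.
The restriction $H^0(\O_{D_{e+l}})\to H^0(\O_{D_e})$ is a homomorphism of fields which sends $y'$ to $y^{p^l}$. Thus $y'\in k$ and $\eta_{e+l}=0$.

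Now choose $e$ with $\eta_e\ne0$ and $\eta_{e+1}=0$. Represent $\eta_e$ by a cocycle $(g_{ij})$ on an affine covering, and write $g_{ij}^p=f_i-f_j$ with $f_i\in\O_X(-D_{e+1})$. Put $\phi_i:=f_i^{1/p}$.
If one $\phi_i$ were in $K$, then all of them would be sections of $\O_X(-D_e)$, and $\eta_e$ would be zero.
\end{proof}

\begin{theorem}\label{anyfield}
Let $D$ be a big $\Z$-positive divisor on a normal proper surface $X$ over $k=H^0(\O_X)$ with $r:=\dim|D|\ge a(X)$.
Under any of the conditions $(\mathrm{i})$--$(\mathrm{iv})$ of Theorem~\ref{Introanyfield}, we have $H^1(\O_X(-D))=0$.
\end{theorem}

\begin{proof}
We may assume that $D$ is effective. Suppose that $H^1(\O_X(-D))\ne0$ and take $\phi_i$ as in Lemma~\ref{root}.
The field $K':=K(\phi_i)$ and the derivation $\delta:=\partial/\partial\phi_i$ do not depend on $i$.
For $l=0,1$, define a coherent subsheaf $\cA_l$ of $K'$ by
$$
\cA_l|_{X_i}:=\bigoplus_{n=0}^{p-1}\O_{X_i}(\lfloor(l+n)P\rfloor)\,\phi_i^n.
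$$
These definitions agree on overlaps, because $\phi_i-\phi_j\in\O_X(-\lceil P\rceil)$ there.
Since $\divi(\phi_i^p)\ge pP$, the sheaf $\cA_0$ is a subalgebra of $\O_X^{1/p}$ and $\cA_1$ is an $\cA_0$-module. Thus $k':=H^0(\cA_0)$ is a finite field extension of $k$.
For $U:=H^0(\O_X(D))$, Lemma~\ref{positive}~(1) gives $H^0(\cA_1)\cap K=U$. Hence $k'U\cap K=U$, and we are in the situation of Subsection~6.1.

The exact sequence
$$
0\to\O_X\to\cA_0\xrightarrow{\delta}\cA_1\cap\Ker\delta^{p-1}\to0
$$
embeds $Z/(Z\cap\delta k')$ into the kernel of $H^1(\O_X)\to H^1(\cA_0)$. This kernel is killed by $F$, since $\cA_0\subset\O_X^{1/p}$. Therefore
$$
\beta\le a(X)\le r.
$$
Proposition~\ref{constants}~(3) excludes the case (ii), and the case (iii) with $a(X)=0$.
If $X$ is geometrically reduced, then Proposition~\ref{constants}~(2) gives $(p-1)r\le a(X)\le r$. This excludes the case (iv) and the rest of (iii).

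Finally, let $X$ be geometrically normal. Take $t\in k'$ with $0\ne s:=\delta t\in U$. Then $t\notin k$, $t^p\in k$, and $t=g_i+s\phi_i$ with $g_i\in\O_X(X_i)$.
The $\Q$-divisor $P':=P+\divi(s)$ is effective, nef and big. Let $C$ be one of its components.
The function $f_i:=t^p-g_i^p=s^p\phi_i^p$ vanishes along $C$, and $f_i-f_j=(s(\phi_i-\phi_j))^p$ vanishes along $C$ to order at least $p$.
The ring $\O_{X,C}\otimes_kk(t)=\O_{X,C}[y]/(y^p-f_i)$ is normal, so $f_i$ has order exactly $1$ along $C$.

Choose $\varepsilon>0$ so that the largest coefficient of $\varepsilon P'$ is $2$. Then the $f_i$ define a non-zero nilpotent element of $H^0(\O_{\lceil\varepsilon P'\rceil})$. This contradicts Proposition~\ref{known}.
\end{proof}

\subsection{Counter-examples}
We combine Proposition~\ref{GS} with a quotient by a derivation. Such quotients were used by Maddock \cite{Mad}, and derivations like those below appear in Tanaka's examples \cite{Tana}.

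Let $k_0$ be algebraically closed of characteristic $p$. Over $k_0$, take $T$ as in Lemma~\ref{Fermat} with $d=2$ and $q=p$. Put $B:=\PP^\rho\times T$ and $L:=\O(1)\boxtimes\Theta$, and let $s_0,\ldots,s_\rho$ be a basis of $H^0(L)$.
Apply Proposition~\ref{GS} with $\cE=L$, $\varphi=0$ and $\Sigma=\{L^j\mid-1\le j\le p\}$ to get a torsor $Y_0\to X_0$.
Locally $\O_{Y_0}=\O_{X_0}[\phi]/(\phi^p-f)$, and the derivations $\partial/\partial\phi$ glue to $\delta_0\colon\O_{Y_0}\to\O_{Y_0}\otimes L$.
The torsor is non-trivial since $H^0(Y_0,L^{-1})=0$. As $X_0$ is normal, $f$ is therefore not a $p$-th power in its function field.

Let $A$ be a smooth affine variety over $k_0$ with vector fields $\partial_0,\ldots,\partial_\rho$ such that $(\sum c_i\partial_i)^p=0$ for all $c_i\in k_0$.
Let $k'$ be its function field and $k\subset k'$ the common kernel of the $\partial_i$.
The derivation $\delta:=\delta_0+\sum s_i\partial_i$ on $Y_0\times A$ satisfies $\delta^p=0$ and, locally, $\delta\phi=1$.
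So the structure sheaf is free over $\Ker\delta$ with local basis $1,\phi,\ldots,\phi^{p-1}$. It follows that the quotient by $\delta$ is flat over $X_0$ with closed fibers isomorphic to $A$. Hence this quotient is smooth.

Its localization $X:=Y/\delta$, where $Y:=Y_0\otimes_{k_0}k'$, is thus regular. It is finite over $X_0\otimes_{k_0}k$, so $L$ defines an ample divisor $D$ on $X$.
We have $H^1(\O_Y)=0$, and $H^0(Y,L^j)$ is the degree $j$ part $R_j$ of $k'[s_0,\ldots,s_\rho]$ for $-1\le j\le p$.
The exact sequence
$$
0\to\O_X\to\O_Y\xrightarrow{\delta}(\Ker\delta^{p-1})\otimes L\to0
$$
and its twists by $L^{\pm1}$ now show that $H^0(\O_X)=k$, that $H^1(\O_X(-D))\ne0$, and that
\begin{gather*}
H^0(\O_X(D))=\Ker(\delta\colon R_1\to R_2),\\
H^1(\O_X)\cong\Ker(\delta^{p-1}\colon R_1\to R_p)/\delta R_0.
\end{gather*}

\begin{example}\label{exreduced}
Let $A=\Spec k_0[t]$, $\partial_0=\partial/\partial t$ and $\partial_i=0$ for $i>0$.
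Then $\dim|D|=\rho$ and $h^1(\O_X)=(p-1)\rho$.
The surface $X$ is geometrically integral, since it is given locally over $X_0\otimes k$ by $y^p=t^p-s_0^pf$.
Taking $\rho=0$, we see that the condition $r\ge1$ is needed in Theorem~\ref{Introanyfield}~(ii) and (iii).
Taking $p=2$ and any $\rho$, we see that $a(X)+1$ cannot be replaced by $a(X)$ in (iv).
\end{example}

\begin{example}\label{extwo}
Let $p=2$, $A=\Spec k_0[t_0,\ldots,t_\rho]$ and $\partial_i=\partial/\partial t_i$.
Then $(k'[s_0,\ldots,s_\rho],\delta)$ is the Koszul complex of $s_0,\ldots,s_\rho$ over $k$.
Hence $H^1(\O_X)=0$, while $\dim|D|\ge\rho$ is arbitrarily large.
\end{example}

\begin{example}\label{exthree}
Let $p=3$ and $\rho=1$. Let $z$ be a diagonal $m\times m$ matrix whose diagonal entries are linearly independent over $\mathbb F_3$.
Consider the endomorphisms $\partial_0:=t\otimes1$ and $\partial_1:=(d/dt)\otimes z$ of $k_0[t]/(t^3)\otimes k_0^m$.
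Their cubes vanish and their commutator $1\otimes z$ commutes with both. So $(c_0\partial_0+c_1\partial_1)^3=0$ by Jacobson's formula.
They generate a restricted Lie algebra of dimension $m+2$. We regard them as left invariant vector fields on $A=\mathrm{GL}_{3m}$, so that $[k':k]=3^{m+2}$.

Since $\partial_0$ and $\partial_1$ are linearly independent over $k'$, the derivation $\delta=s_0\partial_0+s_1\partial_1$ vanishes nowhere on $\PP^1_{k'}$.
Locally, if $\delta x$ is a unit, then $\delta^2y$ is a unit for $y=x$ or $y=x^2$, and $\delta(\delta y/\delta^2y)=1$.
Hence the sheaves $\cF_j:=\Ker\delta^j\subset\cF:=k'\otimes_k\O_{\PP^1_k}$ satisfy $\cF_{j+1}/\cF_j\cong\cF_1(j)$ for $j\le2$, and $\cF/\cF_1\cong\cF_2(1)$.
Thus $\cF_1$ has rank $3^{m+1}$ and degree $-3^{m+1}$. Since $h^0(\cF_1)=1$, we obtain
$$
h^1(\O_X)=h^1(\cF_1)=1,\qquad h^0(\O_X(D))=h^0(\cF_1(1))\ge3^{m+1}.
$$
\end{example}

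\section{Adjoint linear systems}

We apply Corollary~\ref{van} on a blow-up, as in \cite[Section~5]{Eno2}.

\begin{corollary}\label{Fujita}
Let $H$ be an ample divisor on a smooth projective surface $X$ over an algebraically closed field of positive characteristic, and let $l\in\{1,2\}$.
If $m\ge l+2$ and $\dim|mH|\ge a(X)+3l$, then $|K_X+mH|$ separates every subscheme $\zeta$ of length $l$.
\end{corollary}

\begin{proof}
Take a composition $\pi\colon X'\to X$ of $l$ point blow-ups, with total exceptional divisors $E_i$, such that $\pi_*\O_{X'}(-\sum E_i)=\mathcal I_\zeta$.
Put $D':=m\pi^*H-2\sum E_i$. Then $\dim|D'|\ge a(X)=a(X')$, so we may replace $D'$ by an effective member of its class. It is big because $D'^2\ge m^2-4l>0$.

Let $D'=A'+B'$ with $A',B'>0$. Put $A:=\pi_*A'$ and $B:=\pi_*B'$, and write $B'=\pi^*B-\sum b_iE_i$. Then
$$
A'B'=AB+\sum b_i(b_i-2).
$$
If $A,B>0$, then $AB\ge m-1$ by \cite[Lemma~3.2]{Eno2}, so $A'B'\ge m-1-l>0$.
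Otherwise we may assume that $B=0$. Then some $b_i$ is negative, so $A'B'\ge3-(l-1)>0$.
Thus $D'$ is big and numerically connected, and hence $\Z$-positive (\cite[Remark~3.12]{Eno2}).
Corollary~\ref{van} gives $H^1(\O_{X'}(K_{X'}+D'))=0$, and therefore $H^1(\mathcal I_\zeta(K_X+mH))=0$.
\end{proof}

\end{document}
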